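# Higher-dimensional partitions outgrow MacMahon's numbers in every dimension $d\ge3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p_d(n)$ be the number of $d$-dimensional partitions of $n$. We prove that $n^{-d/(d+1)}\log p_d(n)$ converges for every $d$, and that for every $d\ge 3$ the limit is strictly larger than the constant predicted by MacMahon's product. Convergence was open for all $d\ge3$, and the comparison was open for $d=3,4,5,6$. In particular, the Mustonen–Rajesh conjecture on solid partitions is false. The proofs use Yeliussizov's descent bijection to cut and paste partitions, together with a new entropy inequality for order ideals.

## 1. Introduction

Let $\mathbb P=\{1,2,\dots\}$ and $\mathbb N=\mathbb P\cup\{0\}$. A *$d$-dimensional partition* is a finitely supported array $\pi:\mathbb P^d\to\mathbb N$ that is weakly decreasing in each coordinate. Its volume is $|\pi|=\sum_x\pi_x$, and $p_d(n)$ counts those of volume $n$. Throughout, $D=d+1$.

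MacMahon's numbers $m_d(n)$ are defined by
$$\sum_{n\ge0} m_d(n)t^n=\prod_{k\ge1}(1-t^k)^{-\binom{k+d-2}{d-1}}.$$
They satisfy (see [BGP])
$$\lim_{n\to\infty}\frac{\log m_d(n)}{n^{d/D}}=\gamma_d:=D\left(\frac{\zeta(D)}{d^d}\right)^{1/D}.$$
We have $p_d=m_d$ for $d=1,2$. For $d\ge3$ the identity fails at $n=6$, where $m_d(6)>p_d(6)$ [ABMM].

### Previous results

Bhatia, Prasad and Arora [BPA] proved that $\log p_d(n)=\Theta(n^{d/D})$. Mustonen and Rajesh [MR] conjectured that $\log p_3(n)\sim\log m_3(n)$. Balakrishnan, Govindarajan and Prabhakar [BGP] extended the conjecture to all $d$.

Dai, Prymak, Shadrin, Temlyakov and Tikhonov [DPSTT] disproved it for $d\ge7$. Yeliussizov [Y2] sharpened their lower bound to
$$\liminf_{n\to\infty}\frac{\log p_d(n)}{n^{d/D}}\ge \frac{D}{(D!)^{1/D}}\Big(\log2+3^{-d}\log\tfrac32\Big).$$
Upper bounds are given in [Y2] and [O].

Two problems are stated as open in [Y2], and again in September 2026 in [M]:

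1. Does $\lim n^{-d/D}\log p_d(n)$ exist for $d\ge3$?
2. How do $p_d(n)$ and $m_d(n)$ compare asymptotically for $3\le d\le6$?

Monte Carlo simulations [DG, M] indicate that $p_d$ grows faster.

### New results

We settle both problems.

**Theorem 1.** For every $d\ge1$, the limit $c_d=\lim_{n\to\infty}n^{-d/D}\log p_d(n)$ exists.

**Theorem 2.** For every $d\ge3$ we have $c_d>\gamma_d$. In the previously open dimensions, the following bounds hold.

| $d$ | previous lower bound [Y2] | $\gamma_d$ (rounded) | **this paper** | simulation [M] |
|---|---|---|---|---|
| 3 | 1.279 | 1.7898 | $c_3>1.792$ | 1.820 |
| 4 | 1.339 | 1.6614 | $c_4>1.673$ | 1.72 |
| 5 | 1.392 | 1.5737 | $c_5>1.611$ | 1.65 |
| 6 | 1.436 | 1.5088 | $c_6>1.577$ | 1.65 |

Thus $\log p_d(n)\sim\log m_d(n)$ if and only if $d\le2$, and $p_d(n)/m_d(n)\to\infty$ for every $d\ge3$. We do not determine the value of $c_d$ for $d\ge3$.

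### Method

The starting point is the bijection of [Y1] between plane partitions and $\mathbb N$-matrices. It records descents, and its inverse is given by last passage times. Amanov and Yeliussizov [AY] extended it to all dimensions. It is also an instance of Stanley's transfer map [St].

The bijection turns a partition into an array with no constraints. Pieces of such arrays can be cut out and reassembled with no boundary conditions to match. One only has to control the last passage times, which determine the volume. This gives a gluing lemma (§2) on which both theorems rest. For Theorem 1 we cut up partitions of one size and glue the pieces into partitions of all much larger sizes (§3). For Theorem 2 we produce many nearly flat pieces (§§4–5) and glue them along a polyhedral surface. The volume under that surface is estimated by an explicit finite calculation (§6).

The decomposition into nearly flat pieces follows the pattern of variational principles for tilings [CKP, L], and the polyhedral surface is a Wulff construction as in [CK]. The inequality of §4 uses Gurvits's notion of capacity [G]. It was suggested by Ruozzi's theorem [R] that the Bethe approximation is a lower bound for log-supermodular models, and it improves on that bound for order ideals.

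## 2. The descent bijection and gluing

Write $[\ell]=\{1,\dots,\ell\}$, $\mathcal O=(0,\infty)^d$, and $|u|=\sum u_i$ for a nonnegative vector $u$. For functions of several variables, "decreasing" means weakly decreasing in each coordinate. An *$m$-cube* is a set $m^{-1}(x-[0,1)^d)$ with $x\in\mathbb P^d$. For $\Omega\subset\mathcal O$ put $\Omega_L=\{x\in\mathbb P^d:x/L\in\Omega\}$.

Let $P(n)$ count the partitions of volume at most $n$. Increasing the entry at $(1,\dots,1)$ shows that $p_d$ is nondecreasing, so $p_d(n)\le P(n)\le(n+1)p_d(n)$. Hence the lower and upper limits in Theorem 1 are
$$\underline c=\liminf_{L\to\infty}L^{-d}\log P(L^D),\qquad \overline c=\limsup_{L\to\infty}L^{-d}\log P(L^D).$$
Since $P$ is monotone, neither changes if $L$ is restricted to the multiples of a fixed positive number.

The descent map $\Phi:\pi\mapsto A$ is
$$A_x=\pi_x-\max_{1\le i\le d}\pi_{x+e_i}.\tag{1}$$
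For $d=2$ this is the map of [Y1], after two axes of the diagram are interchanged.

A *directed path* has steps in $\{e_1,\dots,e_d\}$. Its *weight* is the sum of $A$ over its sites. Solving (1) recursively shows that $\Phi$ is a bijection onto all finitely supported arrays $A:\mathbb P^d\to\mathbb N$, with inverse
$$\pi_x=\text{the maximal weight of a directed path starting at }x.\tag{2}$$
Telescoping (1) gives
$$\text{the weight of any directed path from $x$ to $y$}\ \le\ \pi_x-\pi_{y+e_1}.\tag{3}$$

The first lemma is a localized form of the upper bound argument in [Y2]. For $\tau>0$ let
$$\psi_\tau(u)=-\log(1-e^{-\tau|u|/d}).$$
This function is decreasing and integrable on $\mathcal O$.

**Lemma 3.** Let $L\in\mathbb P$ and let $\Omega$ be a union of $L$-cubes. As $\pi$ ranges over the partitions with $|\pi|\le L^D$, the restriction of $\Phi(\pi)$ to $\Omega_L$ takes at most $\exp\big(L^d(\tau+\int_\Omega\psi_\tau)\big)$ values. In particular, $\overline c<\infty$.

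*Proof.* By (2), $\pi_x\ge\sum_{j\ge0}A_{x+je_i}$. Summing over $x$ gives $\sum_x x_iA_x\le|\pi|$, and so $\sum_x|x|A_x\le dL^D$. The number of restrictions is therefore at most
$$e^{\tau L^d}\prod_{x\in\Omega_L}\ \sum_{j\ge0}e^{-j\tau|x|/(dL)}=\exp\Big(\tau L^d+\sum_{x\in\Omega_L}\psi_\tau(x/L)\Big).$$
The last sum is at most $L^d\int_\Omega\psi_\tau$, because $\psi_\tau$ is decreasing. ∎

For $q\in[0,\infty)^d$ and $\varepsilon>0$, let $\mathcal B(q,\ell,\varepsilon)$ be the set of arrays $[\ell]^d\to\mathbb N$ in which every directed path, from $x$ to $y$ say, has weight at most
$$q\cdot(y-x)+\varepsilon\ell .$$
This set is finite and nonempty. Its elements are the pieces we glue.

**Lemma 4 (gluing).** Let $h:\mathcal O\to[0,\infty)$ be decreasing and integrable, let $R,m\in\mathbb P$, and let $\varepsilon>0$. Let $\mathcal Q$ be a family of $m$-cubes in $(0,R]^d$. Suppose each $Q\in\mathcal Q$ has a vector $q_Q\in[0,\infty)^d$ with
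$$|h(u)-h(v)-q_Q\cdot(v-u)|\le\varepsilon/m\qquad(u,v\in Q).$$
Then, for every $\ell\in\mathbb P$,
$$\underline c\,\Big(\int h+dDR^D\varepsilon\Big)^{d/D}\ \ge\ \frac1{(m\ell)^d}\sum_{Q\in\mathcal Q}\log|\mathcal B(q_Q,\ell,\varepsilon)|.$$

*Proof.* Let $L=km\ell$ with $k\in\mathbb P$. Each $Q_L$ is tiled by $k^d$ translates of $[\ell]^d$. Fill each translate with an arbitrary element of $\mathcal B(q_Q,\ell,\varepsilon)$, and put zeros at all other sites. Applying $\Phi^{-1}$ gives $\prod_Q|\mathcal B(q_Q,\ell,\varepsilon)|^{k^d}$ distinct partitions. We bound their volumes.

Suppose the first and last sites of a directed path in $Q_L$ are $x$ and $y$. Between them it meets at most $dk$ tiles, each in a subpath. Its weight in $Q_L$ is therefore at most
$$q_Q\cdot(y-x)+dk\varepsilon\ell\le L\big(h(x/L)-h(y/L)\big)+D\varepsilon L/m .$$
A directed path meets at most $dRm$ of the sets $Q_L$. Since $h$ is decreasing and nonnegative, summing over these sets and using (2) gives
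$$\pi_x\le Lh(x/L)+dDR\varepsilon L\qquad(x\in\mathbb P^d).$$
Also $\pi$ vanishes outside $[RL]^d$, and $\sum_xh(x/L)\le L^d\int h$. Hence
$$|\pi|\le L^D\Big(\int h+dDR^D\varepsilon\Big).$$
Take the logarithm of the number of partitions constructed, divide by $L^d$, and let $k\to\infty$. ∎

## 3. Proof of Theorem 1

We use the theorem of Chabrillac and Crouzeix [CC] that a coordinatewise monotone real function of several variables is Fréchet differentiable almost everywhere.

**Step 1: a shape that carries the upper limit.** Let $X$ be the set of decreasing functions $h:\mathcal O\to[0,\infty)$ with $\int h\le1$, with the topology of $L^1_{\rm loc}(\mathcal O)$. These functions satisfy $h(u)\le1/(u_1\cdots u_d)$. By Helly's selection theorem and Fatou's lemma, $X$ is compact.

Choose integers $L_j$, divisible by $j!$, with $L_j^{-d}\log P(L_j^D)\to\overline c$. A partition with $|\pi|\le L_j^D$ defines an element of $X$ by
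$$h_{\pi,j}(u)=\pi_{\lceil L_ju\rceil}/L_j.$$
There is an $h\in X$ such that every neighbourhood $\mathcal N$ of $h$ satisfies
$$\limsup_{j\to\infty}L_j^{-d}\log\#\{\pi:|\pi|\le L_j^D,\ h_{\pi,j}\in\mathcal N\}=\overline c.\tag{4}$$
Otherwise $X$ would be covered by finitely many sets for which this upper limit is less than $\overline c$, which is impossible. Fix such a decreasing function $h$.

**Step 2: good cubes.** Let $\delta>0$. Choose $R\in\mathbb P$ with $\int_{\mathcal O\setminus(0,R]^d}\psi_\delta<\delta$, and put $\varepsilon=\delta/(dDR^D)$.

For a cube $Q$, let $2Q$ and $3Q$ be the closed concentric cubes with two and three times its side. Call an $m$-cube $Q\subset(0,R]^d$ *good* if $3Q\subset\mathcal O$ and there is an affine function $g_Q$, with gradient $-q_Q\le0$, such that
$$|h-g_Q|\le\frac{\varepsilon}{8m}\quad\text{on }3Q.$$
If $h$ is differentiable at $u\in(0,R)^d$, then the $m$-cube containing $u$ is good for all large $m$. By dominated convergence, we can fix $m$ so that the complement $\Omega\subset\mathcal O$ of the union of the good cubes satisfies $\int_\Omega\psi_\delta<2\delta$.

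Choose $0<r\le1/(2m)$ with $r|q_Q|\le\varepsilon/(12m)$ for all good $Q$. Let $\mathcal N$ consist of the $h'\in X$ with
$$\int_{3Q}|h'-h|<\frac{r^d\varepsilon}{12m}\quad\text{for all good }Q.$$
A decreasing function $h'$ has its value at $u$ between its averages over $u+[0,r]^d$ and $u-[0,r]^d$. Since $\frac18+\frac1{12}+\frac1{12}<\frac13$, every $h'\in\mathcal N$ satisfies
$$|h'-g_Q|\le\frac{\varepsilon}{3m}\quad\text{on }2Q,\text{ for all good }Q.\tag{5}$$

**Step 3: cutting and gluing.** Let $L=L_j$ with $j$ large, and let $\ell=L/m$. Suppose $h_{\pi,j}\in\mathcal N$ and $Q$ is good. By (3) and (5), a directed path from $x$ to $y$ in $Q_L$ has $\Phi(\pi)$-weight at most
$$q_Q\cdot(y+e_1-x)+\tfrac23\varepsilon\ell\le q_Q\cdot(y-x)+\varepsilon\ell .$$
So the restriction of $\Phi(\pi)$ to $Q_L$ is a translate of an element of $\mathcal B(q_Q,\ell,\varepsilon)$. By Lemma 3, the restriction to $\Omega_L$ takes at most $e^{3\delta L^d}$ values. Since $\Phi$ is injective, (4) shows that for some large $j$,
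$$L^{-d}\sum_{Q\text{ good}}\log|\mathcal B(q_Q,\ell,\varepsilon)|\ge\overline c-4\delta .$$
Lemma 4, applied with this one value of $\ell$, gives $\underline c\,(1+\delta)^{d/D}\ge\overline c-4\delta$. Letting $\delta\to0$ proves Theorem 1. ∎

## 4. An entropy inequality for order ideals

Put $\eta(s)=-s\log s$, with $\eta(0)=0$. For a probability vector $\mu$ write $\operatorname{Ent}(\mu)=\sum_s\eta(\mu_s)$.

Let $V$ be a finite poset and let $\rho:V\to(0,1)$ be strictly order-reversing. Let $E$ be a set of pairs $(x,y)$ with $x<y$. Define $\mathcal J(E)$ to be the family of sets $I\subset V$ such that $y\in I$ implies $x\in I$ for all $(x,y)\in E$. This family is closed under unions and intersections, and it contains all order ideals of $V$. Define its generating polynomial and logarithmic capacity by
$$Z_E(z)=\sum_{I\in\mathcal J(E)}\prod_{v\in I}z_v,\qquad K(E)=\inf_{z\in(0,\infty)^V}\Big(\log Z_E(z)-\sum_v\rho_v\log z_v\Big).$$
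For $E=\emptyset$ the polynomial factors, and
$$K(\emptyset)=\sum_v\big(\eta(\rho_v)+\eta(1-\rho_v)\big).\tag{6}$$

We bound the loss in $K$ caused by one more constraint. Adjoin two formal elements that carry no variables: a least element $\hat0$, regarded as lying in every $I$, and a greatest element $\hat1$, regarded as lying in none. Put $\rho_{\hat0}=1$ and $\rho_{\hat1}=0$.

**Lemma 5.** Let $b<x<y<t$, where $x,y\in V$, and where $b=\hat0$ and $t=\hat1$ are allowed. Suppose that every $I\in\mathcal J(E)$ satisfies
$$\mathbf 1_I(b)\ge\mathbf 1_I(x)\ge\mathbf 1_I(t),\qquad \mathbf 1_I(b)\ge\mathbf 1_I(y)\ge\mathbf 1_I(t).$$
Then, with $E'=E\cup\{(x,y)\}$,
$$K(E)-K(E')\le\eta(\rho_b-\rho_y)+\eta(\rho_x-\rho_t)-\eta(\rho_x-\rho_y)-\eta(\rho_b-\rho_t).\tag{7}$$

*Proof.* Fix $z$. Classify the sets $I\in\mathcal J(E)$ by their *state*, the vector of indicators of $(b,x,y,t)$. The possible states are
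$$0000,\quad1000,\quad1100,\quad1010,\quad1110,\quad1111.$$
Omit the first if $b=\hat0$ and the last if $t=\hat1$. Let $Z_s$ be the contribution of state $s$ to $Z_E(z)$. Then $Z_{E'}(z)=\sum_{s\ne1010}Z_s$. The empty set and the principal ideals show that $Z_s>0$ for $s\neq1010$.

The Ahlswede–Daykin inequality [AD], applied to the product weight $\mathrm{wt}(I)=\prod_{v\in I}z_v$, states that
$$\mathrm{wt}(\mathcal F)\,\mathrm{wt}(\mathcal G)\le \mathrm{wt}(\mathcal F\vee\mathcal G)\,\mathrm{wt}(\mathcal F\wedge\mathcal G)$$
for any two families of sets. Here $\mathcal F\vee\mathcal G$ and $\mathcal F\wedge\mathcal G$ are the families of pairwise unions and intersections. It gives $Z_{1100}Z_{1010}\le Z_{1110}Z_{1000}$. Put
$$Y_{1010}=\frac{Z_{1110}Z_{1000}}{Z_{1100}},\qquad Y_s=Z_s\quad(s\ne1010).$$
Then $Y_s\ge Z_s$ for all $s$, and
$$Y_{1100}Y_{1010}=Y_{1110}Y_{1000}.\tag{8}$$

Let $\alpha_1=\rho_b-\rho_x$, $\alpha_2=\rho_x-\rho_y$, $\alpha_3=\rho_y-\rho_t$, and $\alpha=\alpha_1+\alpha_2+\alpha_3$. Define two probability distributions $\mu,\nu$ on the states. Both give mass $1-\rho_b$ to $0000$ and mass $\rho_t$ to $1111$. On the four middle states they are as follows.

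| | 1000 | 1100 | 1010 | 1110 |
|---|---|---|---|---|
| $\mu$ | $\alpha_1$ | $\alpha_2$ | $0$ | $\alpha_3$ |
| $\nu$ | $\alpha_1(\alpha_1+\alpha_2)/\alpha$ | $(\alpha_2+\alpha_3)(\alpha_1+\alpha_2)/\alpha$ | $\alpha_1\alpha_3/\alpha$ | $(\alpha_2+\alpha_3)\alpha_3/\alpha$ |

Both have mean $(\rho_b,\rho_x,\rho_y,\rho_t)$. Under $\nu$, conditionally on the middle states, the indicators of $x$ and $y$ are independent. The middle states therefore contribute
$$\eta(\alpha_1)+\eta(\alpha_2+\alpha_3)+\eta(\alpha_1+\alpha_2)+\eta(\alpha_3)-\eta(\alpha)$$
to $\operatorname{Ent}(\nu)$. It follows that $\operatorname{Ent}(\nu)-\operatorname{Ent}(\mu)$ is the right side of (7). Moreover, $\nu-\mu$ is a multiple of $(-1,1,1,-1)$ on the middle states, so (8) gives
$$\sum_s\nu_s\log Y_s=\sum_s\mu_s\log Y_s.\tag{9}$$

The vector $\nu$ also satisfies the relation (8). Hence there are positive numbers $w_b,w_x,w_y,w_t,C$ such that $Y_sw^s=C\nu_s$ for all states $s$. Indeed, choose $w_x,w_y$ to match the ratios among the middle states, then $w_b$ to match $0000$, and then $w_t$ to match $1111$. Put $w_v=1$ for a formal element and for all other $v\in V$. Then
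$$Z_E(zw)\le\sum_sY_sw^s=C.$$
Average the identity $\log C=\log Y_s+s\cdot\log w-\log\nu_s$ over $\nu$. This gives
$$\log Z_E(zw)-\sum_v\rho_v\log w_v\le\operatorname{Ent}(\nu)+\sum_s\nu_s\log Y_s.$$
By (9) and Jensen's inequality, the last sum is at most $\log Z_{E'}(z)-\operatorname{Ent}(\mu)$. Therefore
$$K(E)\le\log Z_{E'}(z)-\sum_v\rho_v\log z_v+\operatorname{Ent}(\nu)-\operatorname{Ent}(\mu).$$
Take the infimum over $z$. ∎

Taking $b=\hat0$ and $t=\hat1$ at every step gives the Bethe bound. The improvement comes from choosing $b$ and $t$ close to $x$ and $y$.

## 5. Counting flat pieces

From now on $d\ge2$. Let $F(s)=(2\pi)^{-1/2}\int_s^\infty e^{-u^2/2}\,du$, and for $c\ge0$ put
$$H(c)=\int_{\mathbb R}\eta\big(F(s)-F(s+c)\big)\,ds .$$
For $a=(a_0,\dots,a_d)\in(0,\infty)^D$ define
$$U_a(c)=H(c+a_0)+H(c+a_1)-H(c)-H(c+a_0+a_1),$$
$$S(a)=U_a(0)-\sum_{i=2}^dU_a(a_i).\tag{10}$$

**Proposition 6.** Let $j\in\{0,\dots,d\}$, and let $q$ list the numbers $a_i/a_j$ $(i\ne j)$ in any order. For every $\varepsilon>0$,
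$$\liminf_{\ell\to\infty}\ell^{-d}\log|\mathcal B(q,\ell,\varepsilon)|\ge S(a)/a_j .$$

*Proof.* Implied constants may depend on $a$ and $d$. Fix an integer $M>(|a|+1)/a_j$, and consider the box
$$V=\{v\in\mathbb Z^D:\ 1\le v_i\le\ell+1\ (i\ne j),\ |v_j|\le M\ell\}$$
with the product order. Call its lines in direction $j$ *columns*. For $\xi\in[0,a_j]$ put $\rho_v=F(a\cdot v+\xi)$.

**Step 1: inserting the constraints.** Starting from $E=\emptyset$, insert all pairs $(x,y)=(x,x+e_i)$ in $V$. Treat the directions in the order $i=0,1,\dots,d$. Within each direction, proceed in order of increasing $x_0-x_1$. At each insertion apply Lemma 5 with
$$b=\begin{cases}x-e_0&\text{if }i\ge1\text{ and }x-e_0\in V,\\ \hat0&\text{otherwise,}\end{cases}\qquad
t=\begin{cases}y+e_1&\text{if }i\ge2\text{ and }y+e_1\in V,\\ \hat1&\text{otherwise.}\end{cases}$$
The hypothesis of the lemma holds for the following reasons.

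- If $b=x-e_0$, the pairs $(b,x)$ and $(b+e_i,y)$ have direction $0$, and $(b,b+e_i)$ precedes $(x,y)$ in direction $i$. All three are already present.
- If $t=y+e_1$, the pairs $(y,t)$ and $(x,x+e_1)$ have direction $1$, and $(x+e_1,t)$ precedes $(x,y)$ in direction $i$. Again all three are present.

Let $E^*$ be the final set of pairs, so that $\mathcal J(E^*)$ is the family of order ideals of $V$. Then $K(E^*)$ is at least (6) minus the sum of the costs (7).

**Step 2: summing the costs.** The term of (6) at $x$ and each cost at $x$ are $O(e^{-|a\cdot x+\xi|})$, because $F$ has Gaussian tails and $\eta(0)=\eta(1)=0$. Thus the columns on the boundary contribute $O(\ell^{d-1})$ in total. In every other column we may extend the sum over all $x_j\in\mathbb Z$, with an exponentially small error.

Averaging such a sum over $\xi\in[0,a_j]$ gives $1/a_j$ times an integral over $\mathbb R$. Put $\lambda=\int\eta(F)=\int\eta(1-F)$. The integrals are:

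- for the terms of (6): $2\lambda$;
- for the costs in direction $0$: $2\lambda-H(a_0)$;
- for the costs in direction $1$: $H(a_0+a_1)-H(a_1)$;
- for the costs in direction $i\ge2$: $U_a(a_i)$.

The first minus all the others is $S(a)$. So there is a $\xi$ for which
$$K(E^*)\ge\ell^dS(a)/a_j-O(\ell^{d-1}).\tag{11}$$

**Step 3: from capacity to counting.** Let $V_-$ and $V_+$ be the parts of $V$ where $a\cdot v+\xi<-\sqrt\ell$ and $a\cdot v+\xi>\sqrt\ell$, respectively. Let $n_\ell\ge1$ be the number of ideals that contain $V_-$ and avoid $V_+$. Take $z_v=e^{|V|}$ on $V_-$, $z_v=e^{-|V|}$ on $V_+$, and $z_v=1$ elsewhere. Then
$$Z_{E^*}(z)\le e^{|V||V_-|}\big(n_\ell+2^{|V|}e^{-|V|}\big),\qquad \sum_v\rho_v\log z_v\ge|V||V_-|-|V|^2F(\sqrt\ell).$$
Since $|V|=O(\ell^D)$, it follows that
$$K(E^*)\le\log(n_\ell+1)+o(1).\tag{12}$$

**Step 4: applying the descent map.** The column heights of each of these $n_\ell$ ideals form a decreasing function $\pi:[\ell+1]^d\to\mathbb Z$ with $\pi_x=-q\cdot x+O(\sqrt\ell)$. Define $A$ on $[\ell]^d$ by (1). By (3), $A\in\mathcal B(q,\ell,\varepsilon)$ once $\ell$ is large.

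The function $\pi$ is determined by $A$ and by its $O(\ell^{d-1})$ values outside $[\ell]^d$. Each of those values has $O(\sqrt\ell)$ possibilities. Thus
$$\log n_\ell\le\log|\mathcal B(q,\ell,\varepsilon)|+O(\ell^{d-1}\log\ell).$$
Combine this with (11) and (12). ∎

**Proposition 7.** Let $\mathcal A$ be a finite nonempty set of vectors $a\in(0,\infty)^D$ with $S(a)>0$. Let $W$ be the union of the simplices
$$\{x\in(0,\infty)^D:a\cdot x<S(a)\},\qquad a\in\mathcal A,$$
and of all their images under permutations of the coordinates. Then
$$c_d\ge D\operatorname{vol}(W)^{1/D}.$$

*Proof.* The set $W$ is the region under the graph of a decreasing function $h$ on $\mathcal O$ with bounded support. This function is the maximum of $0$ and finitely many affine functions $\sigma-q\cdot u$. Each of them has $\sigma=S(a)/a_j$ and $q$ as in Proposition 6, for some $a\in\mathcal A$ and some $j$. In the interior of the region where $h=\sigma-q\cdot u$, we have $\sigma=h-u\cdot\nabla h$.

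Choose $R$ so that $h$ vanishes outside $(0,R]^d$. Apply Lemma 4 to the $m$-cubes on which $h$ agrees with one of these affine functions. Let $\ell\to\infty$ using Proposition 6, then let $m\to\infty$, and then let $\varepsilon\to0$. We obtain
$$c_d\Big(\int h\Big)^{d/D}\ge\int(h-u\cdot\nabla h)=D\int h,$$
where the equality is integration by parts. Finally, $\int h=\operatorname{vol}(W)$. ∎

## 6. Proof of Theorem 2

### 6.1 Reduction to a finite sum

Let $\mathcal C=\{u_1\ge\dots\ge u_d\ge0\}$, and define the convex function
$$G(u)=\max\Big(0,\ \max_{a\in\mathcal A}\Big[\frac{S(a)-\sum_{i\ge1}a_iu_i}{a_0}-u_1\Big]\Big).$$
The part of $W$ with $x_0\ge x_1\ge\dots\ge x_d$ has volume at least $\int_{\mathcal C}G$. By symmetry, $\operatorname{vol}(W)\ge D!\int_{\mathcal C}G$.

Divide the simplex $\Sigma=\mathcal C\cap\{|u|=1\}$ into cells. Let $\omega$ denote the fraction of $\Sigma$ occupied by a cell, and let $\theta$ be its centroid. The set $\mathcal C\cap\{|u|\le s\}$ has volume $s^d/(d!)^2$. Jensen's inequality on each cell therefore gives
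$$\operatorname{vol}(W)\ge\frac{dD}{d!}\sum_{\text{cells}}\omega\int_0^\infty s^{d-1}G(s\theta)\,ds.\tag{13}$$

For a given cell, choose vectors $a^{(1)},\dots,a^{(J)}\in\mathcal A$ and numbers
$$\sigma_j\le\frac{S(a^{(j)})}{a^{(j)}_0},\qquad \kappa_j=\theta_1+\frac{1}{a^{(j)}_0}\sum_{i\ge1}a_i^{(j)}\theta_i .$$
Then $G(s\theta)\ge\sigma_j-\kappa_js$. Put $\sigma_0=\kappa_0=0$. Suppose that $\sigma_j$ and $\kappa_j$ increase strictly with $j$, and that the numbers
$$s_j=\frac{\sigma_j-\sigma_{j-1}}{\kappa_j-\kappa_{j-1}}$$
decrease. For each $s>0$, the sum $\sum_j(\sigma_j-\sigma_{j-1})(1-s/s_j)_+$ then telescopes to $\sigma_i-\kappa_is$ for some $i\ge0$. So it is at most $G(s\theta)$. Integrating gives
$$dD\int_0^\infty s^{d-1}G(s\theta)\,ds\ \ge\ \Lambda:=\sum_{j=1}^J(\sigma_j-\sigma_{j-1})\,s_j^d .$$
With $\overline\Lambda=\sum_{\text{cells}}\omega\Lambda$, inequality (13) and Proposition 7 yield
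$$c_d\ge D\big(\overline\Lambda/d!\big)^{1/D}.\tag{14}$$
In particular, $c_d>\gamma_d$ whenever $\overline\Lambda>d!\,\zeta(D)/d^d$.

### 6.2 Values of $H$

Put $\Delta_c(x)=F(x-c/2)-F(x+c/2)$, so that $H(c)=\int\eta(\Delta_c)$. Let
$$\widetilde H(c)=\tfrac12\sum_{j\in\mathbb Z}\eta\big(\Delta_c(j/2)\big).$$

**Lemma 8.** For $0\le c\le5.8$ we have $|H(c)-\widetilde H(c)|<1.5\cdot10^{-5}$.

*Proof.* The case $c=0$ is trivial. We use the following bound for the trapezoidal rule [TW, Theorem 5.1]. Suppose $g$ is analytic in the strip $|\operatorname{Im}z|<y_0$, tends to $0$ uniformly at infinity there, and satisfies $\int|g(x+iy)|\,dx\le M$ for $|y|<y_0$. Then the trapezoidal sum with step $1/2$ differs from $\int_{\mathbb R} g$ by at most $2M/(e^{4\pi y_0}-1)$.

Take $y_0=5/4$. Let $Y$ be a standard normal variable conditioned on $|Y-x|\le c/2$, and let $m(x)$ be its mean. Conditioning a normal variable on an interval does not increase its variance, so $\operatorname{Var}Y\le1$. We have
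$$\Delta_c(x+iy)=e^{y^2/2}\,\Delta_c(x)\,e^{-iym(x)}\,w,\qquad w=\mathbb E\,e^{-iy(Y-m(x))}.$$
Here $|w|\le1$ and $\operatorname{Re}w\ge1-y^2/2\ge7/32$. So $\Delta_c$ has no zeros in the strip, and $g=-\Delta_c\log\Delta_c$ is analytic there.

The real part of $y^2/2+\log w$ lies in $[-0.74,0.79]$. Its imaginary part has modulus at most $\arccos(7/32)<1.351$. Hence
$$|g(x+iy)|\le e^{25/32}\,\Delta_c(x)\Big(-\log\Delta_c(x)+\tfrac54|m(x)|+1.57\Big).$$
Since $|m(x)|\le|x|+c/2$, this gives the required decay.

Next, $\int\Delta_c=c$ and $\int\Delta_c|m|\le c\sqrt{2/\pi}<0.8c$. The probability density $\Delta_c/c$ has variance $1+c^2/12$. The Gaussian bound on its entropy, together with $\log(1+u^2)\le u$ for $u\ge0$, gives
$$H(c)\le\frac c2\log\frac{\pi e}6+\frac c2\log\Big(1+\frac{12}{c^2}\Big)\le0.18c+1.74.$$
Thus $\int|g(x+iy)|\,dx\le e^{25/32}(1.74+2.75c)<39$. Finally, $78/(e^{5\pi}-1)<1.2\cdot10^{-5}$. ∎

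In this range of $c$, the terms of $\widetilde H(c)$ with $|j|>20$ contribute less than $10^{-9}$, so $\widetilde H(c)$ can be evaluated from a table of the normal distribution. Table 1 lists integers $T_k$ within $1$ of
$$10^5\big(1.806395-\widetilde H(k/5)\big).$$
The constant $1.806395$ only keeps the entries small, and it cancels in (10).

**Table 1.**

| $k$ | $T_k$ | $k$ | $T_k$ | $k$ | $T_k$ |
|---|---|---|---|---|---|
| 0 | 180640 | 10 | 6739 | 20 | 104 |
| 1 | 120039 | 11 | 4712 | 21 | 64 |
| 2 | 86965 | 12 | 3255 | 22 | 38 |
| 3 | 63967 | 13 | 2222 | 23 | 22 |
| 4 | 47194 | 14 | 1497 | 24 | 13 |
| 5 | 34744 | 15 | 995 | 25 | 7 |
| 6 | 25447 | 16 | 653 | 26 | 4 |
| 7 | 18506 | 17 | 422 | 27 | 2 |
| 8 | 13345 | 18 | 269 | 28 | 1 |
| 9 | 9532 | 19 | 169 | 29 | 1 |

We use vectors $a=k/5$ with $k=(k_0,\dots,k_d)\in\mathbb P^D$. Define the integers
$$\widehat U(r)=T_r-T_{r+k_0}-T_{r+k_1}+T_{r+k_0+k_1},$$
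$$N(k)=\Big\lfloor\frac1{10}\Big(\widehat U(0)-\sum_{i=2}^d\widehat U(k_i)\Big)\Big\rfloor-d .$$
This expression contains $4d$ table entries. By Lemma 8, each entry $T_r$ is within $2.5$ of $10^5(1.806395-H(r/5))$. Hence $S(k/5)\ge10^{-4}N(k)$, and in §6.1 we may take
$$\sigma=\frac{N(k)}{2000\,k_0},\qquad\kappa=\theta_1+\frac1{k_0}\sum_{i\ge1}k_i\theta_i .\tag{15}$$
Everything that follows is rational arithmetic.

For example, $k=(6,6,8,9)$ gives $\widehat U(0)=133001$, $\widehat U(8)=10455$ and $\widehat U(9)=7606$. So $N(k)=11494-3=11491$.

### 6.3 Solid partitions

For $d=3$, parametrize the triangle $\Sigma$ by
$$\theta(r,t)=\tfrac{1-r}3(1,1,1)+\tfrac r2(1+t,\,1-t,\,0),\qquad 0\le r,t\le1.$$
Its normalized area measure is $2r\,dr\,dt$. The cell $[r_1,r_2]\times[t_1,t_2]$ has $\omega=(r_2^2-r_1^2)(t_2-t_1)$ and centroid
$$\theta\Big(\frac{2(r_2^3-r_1^3)}{3(r_2^2-r_1^2)},\ \frac{t_1+t_2}2\Big).$$
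Cut $\Sigma$ at $r=1/2$ and $r=5/6$. In order of increasing $r$, divide the three strips into one, two and three cells, using equal intervals of $t$.

Table 2 describes the six cells, and Table 3 lists the vectors chosen for each. The set $\mathcal A$ consists of all these vectors, divided by $5$. In the tables, $\kappa_j$ is rounded. The number $s_j$ is computed from the exact values (15) and then rounded down. The bounds on $\Lambda$ follow from the displayed values of $N$ and $s_j$.

**Table 2.**

| cell | $\omega$ | centroid $\theta$ | $\Lambda\ge$ |
|---|---|---|---|
| 1 | 1/4 | (17, 11, 8)/36 | 0.2320 |
| 2 | 2/9 | (919, 625, 184)/1728 | 0.2394 |
| 3 | 2/9 | (1213, 331, 184)/1728 | 0.2237 |
| 4 | 11/108 | (669, 487, 32)/1188 | 0.2711 |
| 5 | 11/108 | (851, 305, 32)/1188 | 0.2498 |
| 6 | 11/108 | (1033, 123, 32)/1188 | 0.2726 |

**Table 3.**

| cell | $k$ | $N(k)$ | $\kappa_j$ | $s_j$ |
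|---|---|---|---|---|
| 1 | (6,6,8,9) | 11491 | 1.68519 | 0.5682 |
| | (5,7,8,10) | 11502 | 2.06667 | 0.5049 |
| | (4,7,9,10) | 10797 | 2.54167 | 0.4198 |
| | (3,8,9,10) | 9773 | 3.38889 | 0.3295 |
| | (2,8,10,11) | 8133 | 5.11111 | 0.2348 |
| | (1,9,10,11) | 5439 | 10.22222 | 0.1342 |
| 2 | (6,6,7,11) | 11485 | 1.68084 | 0.5694 |
| | (5,6,8,12) | 11275 | 2.00428 | 0.5268 |
| | (4,7,8,12) | 10790 | 2.50535 | 0.4415 |
| | (3,7,9,13) | 9759 | 3.31925 | 0.3412 |
| | (2,8,9,13) | 8128 | 4.97888 | 0.2443 |
| | (1,8,10,14) | 5434 | 9.89410 | 0.1393 |
| 3 | (5,5,9,11) | 10768 | 1.98299 | 0.5430 |
| | (4,5,9,11) | 9895 | 2.30324 | 0.4998 |
| | (4,6,10,12) | 10764 | 2.55324 | 0.4345 |
| | (3,6,10,12) | 9464 | 3.17033 | 0.3756 |
| | (2,7,11,13) | 8118 | 4.90451 | 0.2607 |
| | (1,7,12,14) | 5396 | 9.40509 | 0.1485 |
| 4 | (5,5,6,14) | 10001 | 1.69360 | 0.5905 |
| | (5,6,7,15) | 11100 | 1.89360 | 0.5495 |
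| | (4,6,7,15) | 10194 | 2.22622 | 0.4938 |
| | (3,7,8,16) | 9650 | 3.11392 | 0.3763 |
| | (2,7,9,16) | 7986 | 4.59428 | 0.2622 |
| | (1,8,9,17) | 5396 | 9.21549 | 0.1518 |
| 5 | (5,5,8,15) | 10789 | 1.92424 | 0.5606 |
| | (4,5,8,15) | 9917 | 2.22622 | 0.5322 |
| | (3,5,8,15) | 8753 | 2.72952 | 0.4355 |
| | (3,6,9,16) | 9472 | 3.06285 | 0.3595 |
| | (2,6,10,16) | 7808 | 4.36448 | 0.2868 |
| | (1,7,11,17) | 5390 | 9.01263 | 0.1598 |
| 6 | (4,4,10,14) | 9455 | 2.09217 | 0.5649 |
| | (3,4,10,14) | 8364 | 2.49972 | 0.5204 |
| | (3,5,11,15) | 9186 | 2.83305 | 0.4110 |
| | (2,4,11,14) | 6930 | 3.36658 | 0.3776 |
| | (2,5,12,15) | 7539 | 3.86658 | 0.3045 |
| | (1,6,13,16) | 5275 | 7.86364 | 0.1883 |

In each cell $\sigma_j$ and $\kappa_j$ increase and $s_j$ decreases, as §6.1 requires. For example, cell 1 gives
$$\Lambda\ge0.17566+0.02479+0.01475+0.00998+0.00523+0.00165>0.2320 .$$
Summing over the cells,
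$$\overline\Lambda\ge\tfrac14(0.2320)+\tfrac29(0.2394+0.2237)+\tfrac{11}{108}(0.2711+0.2498+0.2726)>0.2417.$$
On the other hand, $3!\,\zeta(4)/3^3=\pi^4/405<0.2406$. By (14),
$$c_3\ge4\,(0.2417/6)^{1/4}>1.792>\gamma_3 .$$

### 6.4 Dimensions 4, 5 and 6

Here one cell, the whole simplex $\Sigma$, suffices. Its centroid has coordinates $\theta_i=\frac1d\sum_{j=i}^d\frac1j$. For $d=4,5,6$ this gives
$$\frac{(25,13,7,3)}{48},\qquad\frac{(137,77,47,27,12)}{300},\qquad\frac{(147,87,57,37,22,10)}{360}.$$

**Table 4.**

| $d$ | $k$ | $N(k)$ | $\kappa_j$ | $s_j$ |
|---|---|---|---|---|
| 4 | (6,6,8,10,13) | 11514 | 1.78125 | 0.5386 |
| | (5,7,9,11,13) | 11749 | 2.22083 | 0.4900 |
| | (4,7,10,12,14) | 11110 | 2.76563 | 0.3925 |
| | (3,8,10,12,14) | 10046 | 3.68750 | 0.3097 |
| 5 | (7,7,9,11,12,14) | 12835 | 1.72381 | 0.5318 |
| | (5,8,10,11,13,15) | 12256 | 2.39933 | 0.4571 |
| 6 | (7,7,9,11,12,13,15) | 12677 | 1.72540 | 0.5248 |
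| | (5,8,10,11,13,14,16) | 12155 | 2.42056 | 0.4459 |

These values and (14) give the following bounds.

| $d$ | $\overline\Lambda$ | $d!\,\zeta(D)/d^d$ | $c_d$ |
|---|---|---|---|
| 4 | $>0.1008$ | $<0.0973$ | $>1.673$ |
| 5 | $>0.0451$ | $<0.0391$ | $>1.611$ |
| 6 | $>0.0213$ | $<0.0156$ | $>1.577$ |

In each case $c_d>\gamma_d$.

### 6.5 Dimensions $d\ge7$

This case is known [DPSTT, Y2], and we recall the argument for completeness. Partitions correspond to finite order ideals of $\mathbb N^D$. The set $\{v:|v|<k\}$ together with any subset of $\{v:|v|=k\}$ is such an ideal. This gives $2^{\binom{k+d}d}$ partitions of volume at most $\binom{k+D}D$, so $c_d\ge D\,(D!)^{-1/D}\log2$.

This bound exceeds $\gamma_d$ exactly when $d^d(\log2)^D/D!>\zeta(D)$. For $d=7$ the left side exceeds $1.08>\zeta(8)$. Replacing $d$ by $d+1$ multiplies it by $(1+1/d)^d\,\frac{d+1}{d+2}\log2$, which exceeds $1$ for $d\ge7$, while $\zeta(D)$ decreases. This completes the proof of Theorem 2. ∎
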